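\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Derivations and diamonds of finite type]{Derivations and the first diamond of finite type\\ in a thin Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional homogeneous components of a thin Lie algebra are known as its diamonds.
Suppose that the second of them lies in degree $2q-1$, for a power $q$ of the odd characteristic $p$.
Avitabile and Mattarei showed that if an initial run of diamonds of infinite type, spaced $q-1$ degrees apart,
ends with a diamond of nonzero finite type, then either that diamond has degree $(p^s+1)(q-1)+1$ for some $s$,
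or the algebra is nilpotent of explicitly bounded class.
We give a short proof of this theorem, with the same bounds, based on the derivation $(\ad x)^q$ for a generator $x$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Thin Lie algebras have their origin in the study of $p$-groups with a narrow lattice of normal subgroups~\cite{Br}.
As defined in~\cite{CMNS}, they are the graded Lie algebras $T=\bigoplus_{i\ge 1}T_i$ with $\dim T_1=2$
which enjoy the \emph{covering property}
\[
[t,T_1]=T_{i+1}\qquad\text{whenever $0\ne t\in T_i$.}
\]
No component can then have dimension above two, and those of dimension two are the \emph{diamonds} of $T$.
One asks that there be at least one diamond besides $T_1$.
If $T$ is infinite-dimensional and has odd characteristic $p$, the degree of its second diamond is
$3$, $5$, $q$ or $2q-1$, for a power $q$ of $p$, see~\cite{CMNS,AJ}.
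Degree $q$ gives the Nottingham algebras, whose classification was recently completed in~\cite{ACM}.
Degree $2q-1$ gives the \emph{$(-1)$-algebras} of~\cite{CM}, which are our subject.

The relations which hold just past a diamond of a $(-1)$-algebra are recorded by its \emph{type}, a scalar or infinity.
Caranti and Mattarei~\cite{CM} treated the algebras whose types are all finite, and those whose types are all infinite.
In the examples with both kinds of diamonds, described in~\cite[Section~4]{AM},
the first finite type appears in degree $a(q-1)+1$ with $a-1$ a power of $p$.
The main theorem of Avitabile and Mattarei in~\cite{AM} says that no other value of $a$ is possible in infinite dimension,
as long as the earlier diamonds are regularly spaced.
They later obtained an analogue for Nottingham algebras~\cite{AM22}.
Several basic results on thin Lie algebras, including that on the degree of the second diamond,
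have received simpler proofs in~\cite{Mat}, but we know of no other proof of the theorem of~\cite{AM}.

Here we give a short proof of that result, Theorem~\ref{thm:main} below,
and of its finite-dimensional refinement, Theorem~\ref{thm:bounds}.
The original proof uses two elements $v_1$ and $v_2$, of degrees $q-1$ and $2q-2$.
It tabulates the action of $v_2$ near diamonds of each kind, deduces the action of the elements $[v_2,v_1,\dots,v_1]$,
and then obtains the three assertions of Theorem~\ref{thm:bounds} from three different calculations,
two of which involve case distinctions.
We never compute the action of $v_2$, and work instead with the derivation $Z=(\ad x)^q$, where $x$ is a generator.
Commuting $Z$ repeatedly with $\ad v_1$ gives a single identity, Lemma~\ref{lemma:identity}, which yields all three assertions.
To apply it one needs some relations past the diamond of finite type.
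All but the first of these follow from the fact that the kernel of $Z$ is a subalgebra, see Lemma~\ref{lemma:kernel}.

We keep from~\cite{AM} the plan of following the algebra beyond its first diamond of finite type until it collapses.
The preparatory Proposition~\ref{prop:chains} is a rearrangement of~\cite[Proposition~3.1 and Lemma~6.1(1)]{AM},
and Lemma~\ref{lemma:next} expands the same two brackets as the argument preceding~\cite[Lemma~6.3]{AM}.
Both are proved here in full.
Powers of inner derivations are a familiar tool in this area.
They underlie the deflation of~\cite{CMN}, and the kernel of $(\ad x)^q$ is used in~\cite[Section~2]{AM22}
to show that this derivation vanishes on a Nottingham algebra.
The only result on thin Lie algebras which we quote without proof is Theorem~\ref{thm:CJ},
on the components before the second diamond, which is also the starting point of~\cite{AM}.

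\section{Preliminaries on $(-1)$-algebras}\label{sec:preliminaries}

From now on $\F$ is a field of odd characteristic $p$, and $q>1$ is a power of $p$.
We let $T$ be a thin Lie algebra over $\F$ with second diamond $T_{2q-1}$, and assume $T_{3q-1}\ne 0$.
The following theorem of Caranti and Jurman~\cite{CJ} is stated in the form given in~\cite[Theorem~2.1]{AJM}.

\begin{theorem}\label{thm:CJ}
If a thin Lie algebra $L$ of odd characteristic has second diamond $L_k$, and $\dim L>4k/3-1$,
then $L/\bigoplus_{i\ge k}L_i$ is metabelian.
\end{theorem}

Linear maps will be written on the right, and $\ad t$ is the map $w\mapsto[w,t]$.
As $\dim T_3=1$, there is a basis $x,y$ of $T_1$ with $[T_2,y]=0$.
Put $X=\ad x$ and $Y=\ad y$.
Theorem~\ref{thm:CJ} applies to $T$, because $\dim T>3q$,
and shows that $XY$ and $YX$ agree on $T_i$ for $2\le i\le 2q-4$.
Hence
\begin{equation}\label{eq:first-chain}
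yX^iY=0\qquad\text{for $0\le i\le 2q-4$.}
\end{equation}

Next we recall the types of~\cite{CM}.
Consider a diamond $T_h$ such that $T_{h-1}=\langle w\rangle$, with $wY^2=0$ and $wXY=-wYX$.
It has \emph{infinite type} if $wX^2=0$, and \emph{finite type} $\lambda\in\F$ if $wYX=\lambda\, wX^2$.

We use two standard facts about a derivation $\delta$ of $T$.
First, $\delta^r$ is a derivation whenever $r$ is a power of $p$.
Second, $\ad(t\delta)=[\ad t,\delta]$ for all $t\in T$, where $[A,B]=AB-BA$.
Repeated commutators of linear maps are left-normed, and expand as
\begin{equation}\label{eq:commutator}
[A,\underbrace{B,\dots,B}_{n}]=\sum_{i=0}^{n}(-1)^i\binom{n}{i}B^iAB^{n-i}.
\end{equation}

Our two main derivations are
\[
Z=X^q\qquad\text{and}\qquad D=\ad v_1,\quad\text{where $v_1=yX^{q-2}$.}
\]
Note that $D$ commutes with $Y$, because $v_1Y=0$.
Since $(-1)^i\binom{q-2}{i}\equiv i+1\pmod p$ for $0\le i\le q-2$, equation~\eqref{eq:commutator} gives
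\begin{equation}\label{eq:D}
D=\sum_{i=0}^{q-2}(i+1)X^iYX^{q-2-i}.
\end{equation}
Set $u_k=xD^k$ for $k\ge 0$, and
\begin{equation}\label{eq:elements}
v_k=-u_{k-1}X^{q-2},\qquad c_k=v_kX^2=-u_{k-1}Z\qquad\text{for $k\ge 2$.}
\end{equation}
The elements $v_k$, $u_k$ and $c_k$ have degrees $k(q-1)$, $k(q-1)+1$ and $k(q-1)+2$, respectively.
In particular,
\[
u_1=-yX^{q-1},\qquad v_2=yX^{2q-3},\qquad c_2=yX^{2q-1}.
\]
By~\eqref{eq:first-chain} we have $u_kY=u_1YD^{k-1}=0$ for all $k\ge 1$.

\section{From one diamond to the next}\label{sec:chains}

The derivation $D$ carries the components between two diamonds to those between the next two.
Because it commutes with $Y$, it also carries along the relations which describe the action of $y$.

\begin{prop}\label{prop:chains}
Let $n\ge 2$, and suppose that $c_k=\mu_k\,u_kX$, with $\mu_k\in\F$, for $2\le k<n$.
\begin{enumerate}
\item For $2\le k\le n$ we have
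\[
u_{k-1}X^iY=0\quad(0\le i\le q-3),\qquad v_kY=u_k,\qquad v_kXY=-u_kX.
\]
\item For $2\le k<n$ we have
\[
v_kD=v_{k+1},\qquad v_kXD=v_{k+1}X+\mu_ku_{k+1},\qquad u_kXD=u_{k+1}X.
\]
\item For $2\le k\le n$ and $1\le i\le q-2$ the element $u_{k-1}X^i$ spans $T_{(k-1)(q-1)+1+i}$.
Moreover, $T_{k(q-1)}=\langle v_k\rangle$ and $T_{k(q-1)+2}=\langle c_k,u_kX\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k=2$ the first relations in (1) are part of~\eqref{eq:first-chain}.
Hence~\eqref{eq:D} gives $u_2=u_1D=v_2Y$.
Also, $\ad u_1=-\sum_{i=0}^{q-1}X^iYX^{q-1-i}$ by~\eqref{eq:commutator}, and so $0=[u_1,u_1]=v_2YX+v_2XY$.

Now assume (1) for some $k<n$. We deduce (2) for $k$, and (1) for $k+1$.
We first show by induction on $h$ that
\begin{equation}\label{eq:shift}
u_{k-1}X^hD=u_kX^h\qquad\text{for $0\le h\le q-2$.}
\end{equation}
When $h\le q-3$ this equation implies $u_kX^hY=u_{k-1}X^hYD=0$.
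It holds for $h=0$ by definition.
For $h>0$ expand its left-hand side by~\eqref{eq:D}.
The terms with $h+i\le q-3$ vanish by (1).
Those with $h+i\ge q$ vanish by induction, because then $u_{k-1}X^{h+i}=-\mu_ku_kX^{h+i-q+1}$ and $h+i-q+1<h$.
The two remaining terms give
\[
(h+1)\,v_kYX^h+h\,v_kXYX^{h-1}=u_kX^h,
\]
which proves~\eqref{eq:shift}.
Its last case reads $v_kD=v_{k+1}$, and hence $v_{k+1}Y=v_kYD=u_{k+1}$.

Two more applications of~\eqref{eq:D}, each with only two surviving terms, give
\begin{align*}
v_kXD&=v_kXYX^{q-2}-\mu_ku_kX^{q-2}Y=v_{k+1}X+\mu_ku_{k+1},\\
u_kXD&=-2u_kX^{q-2}YX-u_kX^{q-1}Y=2u_{k+1}X+v_{k+1}XY.
\end{align*}
Applying $Y$ to the first equation we find $v_{k+1}XY=-u_kXD$.
As $p$ is odd, the second then yields $u_kXD=u_{k+1}X$.
This completes the proof of (1) and (2).

Assertion (3) follows from~\eqref{eq:first-chain}, (1) and the hypothesis on the $c_k$,
by induction on the degree, since $T_{j+1}=T_jX+T_jY$.
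\end{proof}

In the situation of the proposition $v_n$ spans $T_{n(q-1)}$, and $v_nYX=u_nX$.
Thus $c_n=0$ if $T_{n(q-1)+1}$ is a diamond of infinite type,
and $c_n=\lambda^{-1}u_nX$ if it is a diamond of finite type $\lambda\ne 0$.
In either case the hypothesis of the proposition holds with $n+1$ in place of $n$.

\section{The position of the first diamond of finite type}\label{sec:statements}

We can now state the results of Avitabile and Mattarei~\cite[Theorems~5.1 and~5.3]{AM},
beginning with the one which allows finite dimension.

\begin{theorem}\label{thm:bounds}
Let $T$ be a $(-1)$-algebra of odd characteristic $p$ with second diamond $T_{2q-1}$, and let $a\ge 3$.
Assume that $T_{k(q-1)+1}$ is a diamond of infinite type for $2\le k<a$,
that $T_{a(q-1)+1}$ is a diamond of nonzero finite type, and that $T_{a(q-1)+2}\ne 0$.
Write $a-1=mr$, where $r=p^s$ with $s\ge 0$, and $p\nmid m$.
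Then
\begin{enumerate}
\item $a$ is even;
\item if $r=1$ then $T_{(a+1)(q-1)+3}=0$;
\item if $r>1$ and $m>1$ then $T_{(a+r)(q-1)+2}=0$.
\end{enumerate}
\end{theorem}

The proof occupies the next section. Here is the consequence in infinite dimension.

\begin{theorem}\label{thm:main}
Let $T$ be an infinite-dimensional $(-1)$-algebra of odd characteristic $p$ with second diamond $T_{2q-1}$,
and let $T_h$ be its first diamond of nonzero finite type.
Assume that $T_{k(q-1)+1}$ is a diamond of infinite type whenever $k\ge 2$ and $k(q-1)+1<h$.
Then $h=(p^s+1)(q-1)+1$ for some $s\ge 0$.
\end{theorem}

\begin{proof}
Let $a$ be the least integer with $a(q-1)+1\ge h$, so that $a\ge 2$.
Proposition~\ref{prop:chains} applies with $n=a$, and its assertion (3) shows that there is no diamond
in degrees strictly between $(a-1)(q-1)+1$ and $a(q-1)+1$.
Hence $h=a(q-1)+1$.
If $a=2$ take $s=0$.
Otherwise, as no component of $T$ vanishes, Theorem~\ref{thm:bounds} forces $m=1$.
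\end{proof}

\section{Proof of Theorem~\ref{thm:bounds}}\label{sec:proof}

We start with an identity which does not depend on any relation between $x$ and $y$.

\begin{lemma}\label{lemma:identity}
For every $n\ge 2$ we have
\begin{equation}\label{eq:identity}
v_2XD^{n-2}X=\sum_{k=2}^{n}(-1)^k\binom{n-1}{k-1}c_kD^{n-k}.
\end{equation}
\end{lemma}

\begin{proof}
Because $v_2X=v_1Z$ we have $\ad(v_2X)=[D,Z]=-[Z,D]$. Therefore,
\[
-\ad(v_2XD^{n-2})=[Z,\underbrace{D,\dots,D}_{n-1}]=\sum_{i=0}^{n-1}(-1)^i\binom{n-1}{i}D^iZD^{n-1-i}.
\]
Apply both sides to $x$, noting that $xZ=0$, and that $xD^iZ=-c_{i+1}$ for $i\ge 1$.
\end{proof}

Now assume the hypotheses of Theorem~\ref{thm:bounds}.
By the observation which ends Section~\ref{sec:chains}, they give
\[
c_k=0\quad\text{for $2\le k<a$},\qquad c_a=\mu\,u_aX\quad\text{with $0\ne\mu\in\F$.}
\]
According to Proposition~\ref{prop:chains} the element $c_a$ spans $T_{a(q-1)+2}$, so $c_a\ne 0$,
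and we have $v_2XD^{a-2}=v_aX$.
Thus~\eqref{eq:identity} with $n=a$ reads
\[
c_a=(-1)^ac_a,
\]
and assertion (1) is proved.

The other two assertions will come from~\eqref{eq:identity} with $n=a+r$,
once we know that $c_{a+1},\dots,c_{a+r}$ vanish.

\begin{lemma}\label{lemma:next}
Either $c_{a+1}=0$ or $T_{(a+1)(q-1)+3}=0$.
\end{lemma}

\begin{proof}
Put $N=(a+1)(q-1)+2$, and suppose $c_{a+1}\ne 0$.
Then $c_{a+1}$ spans $T_N=\langle c_{a+1},u_{a+1}X\rangle$.
This is clear if $u_{a+1}=0$, and otherwise $T_N=[u_{a+1},T_1]$ is one-dimensional because $u_{a+1}Y=0$.
Note also that
\[
u_{a-1}X^{2q-1}=-c_aX^{q-1}=-\mu\,u_aZ=\mu\,c_{a+1}.
\]
Since $yX^{2q-1}=c_2=0$, we have
\[
\sum_{i=0}^{2q-1}(-1)^i\binom{2q-1}{i}X^iYX^{2q-1-i}=0.
\]
Apply this to $v_{a-1}X$, which $X$ annihilates because $c_{a-1}=0$.
Only the first term survives, and gives $0=-u_{a-1}X^{2q}=-\mu\,c_{a+1}X$.
Hence $T_NX=0$.
Now apply it to $u_{a-1}$.
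Every term but the last lies in $T_NX$, and so $\mu\,c_{a+1}Y=0$.
Therefore $T_{N+1}=0$.
\end{proof}

If $n>a$ and $c_k=0$ for $a<k<n$, then Proposition~\ref{prop:chains} applies with $\mu_a=\mu$ and all other $\mu_k$ zero.
Iterating its assertion (2), and recalling that $u_kD=u_{k+1}$, we obtain, for $2\le i\le a$,
\begin{equation}\label{eq:iterate}
v_iD^{n-i}=v_n,\qquad v_iXD^{n-i}=v_nX+\mu\,u_n,\qquad c_aD^{n-a}=\mu\,u_nX.
\end{equation}

\begin{lemma}\label{lemma:kernel}
If $m>1$ and $c_{a+1}=0$, then $c_k=0$ for $a<k\le a+r$.
\end{lemma}

\begin{proof}
Let $a<n<a+r$, and assume inductively that $c_k=0$ for $a<k\le n$.
Put $i=n-r$, so that $2\le i<a$.
Because $D^r$ is a derivation, \eqref{eq:iterate} gives
\[
[v_i,u_r]=[v_i,xD^r]=v_iXD^r-v_iD^rX=\mu\,u_n.
\]
Now $v_iZ=c_iX^{q-2}=0$.
Also $u_rZ=-c_{r+1}=0$, because $m>1$ means that $r+1<a$.
Since the kernel of $Z$ is a subalgebra it contains $u_n$, and so $c_{n+1}=-u_nZ=0$.
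\end{proof}

We now prove assertions (2) and (3) together.
In both of them $m>1$, because $a\ge 3$.
Both conclusions hold if $T_{(a+1)(q-1)+3}=0$.
Hence, by Lemmas~\ref{lemma:next} and~\ref{lemma:kernel}, we may assume that $c_k=0$ for $a<k\le n$, where $n=a+r$.
Only the term with $k=a$ then remains on the right-hand side of~\eqref{eq:identity}.
As $a$ is even and $v_nX^2=c_n=0$, equations~\eqref{eq:iterate} turn that identity into
\[
\mu\,u_nX=\binom{(m+1)r}{mr}\mu\,u_nX=(m+1)\,\mu\,u_nX.
\]
The binomial coefficient here is read off from $(1+t)^{(m+1)r}=(1+t^r)^{m+1}$ in $\F[t]$.
Because $p\nmid m$ we get $u_nX=0$, and hence $T_{n(q-1)+2}=\langle c_n,u_nX\rangle=0$.
This gives (2) when $r=1$ and (3) when $r>1$, and completes the proof of Theorem~\ref{thm:bounds}.
\qed

\medskip

The argument shows where the case $a=p^s+1$ escapes.
There $u_rZ=-c_a\ne 0$, so the proof of Lemma~\ref{lemma:kernel} does not apply.
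Identity~\eqref{eq:identity} remains informative in that case.
If $c_k=0$ for $a<k<n$, where $n=2p^s+1$, it reads $c_n+\mu\,u_nX=2\mu\,u_nX-c_n$.
Hence a diamond in degree $n(q-1)+1$ has type $2\mu^{-1}$, twice that of $T_{a(q-1)+1}$.
This agrees with the arithmetic progression of types in the examples of~\cite[Section~4]{AM}.

\begin{thebibliography}{CMNS96}

\bibitem[ACM26]{ACM}
M.~Avitabile, A.~Caranti and S.~Mattarei,
\emph{Classification of Nottingham algebras}, arXiv:2603.03982.

\bibitem[AJ01]{AJ}
M.~Avitabile and G.~Jurman,
\emph{Diamonds in thin Lie algebras},
Boll. Unione Mat. Ital. Sez. B (8) \textbf{4} (2001), 597--608.

\bibitem[AJM08]{AJM}
M.~Avitabile, G.~Jurman and S.~Mattarei,
\emph{The structure of thin Lie algebras up to the second diamond}, arXiv:0812.1250.

\bibitem[AM09]{AM}
M.~Avitabile and S.~Mattarei,
\emph{Diamonds of finite type in thin Lie algebras},
J. Lie Theory \textbf{19} (2009), 483--505.
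Our numbering refers to the preprint arXiv:math/0511256.

\bibitem[AM22]{AM22}
M.~Avitabile and S.~Mattarei,
\emph{The earliest diamond of finite type in Nottingham algebras},
J. Lie Theory \textbf{32} (2022), 771--796.

\bibitem[Bra88]{Br}
R.~Brandl,
\emph{The Dilworth number of subgroup lattices},
Arch. Math. (Basel) \textbf{50} (1988), 502--510.

\bibitem[CJ99]{CJ}
A.~Caranti and G.~Jurman,
\emph{Quotients of maximal class of thin Lie algebras. The odd characteristic case},
Comm. Algebra \textbf{27} (1999), 5741--5748.

\bibitem[CM99]{CM}
A.~Caranti and S.~Mattarei,
\emph{Some thin Lie algebras related to Albert--Frank algebras and algebras of maximal class},
J. Austral. Math. Soc. Ser. A \textbf{67} (1999), 157--184.

\bibitem[CMN97]{CMN}
A.~Caranti, S.~Mattarei and M.~F. Newman,
\emph{Graded Lie algebras of maximal class},
Trans. Amer. Math. Soc. \textbf{349} (1997), 4021--4051.

\bibitem[CMNS96]{CMNS}
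A.~Caranti, S.~Mattarei, M.~F. Newman and C.~M. Scoppola,
\emph{Thin groups of prime-power order and thin Lie algebras},
Quart. J. Math. Oxford Ser. (2) \textbf{47} (1996), 279--296.

\bibitem[Mat22]{Mat}
S.~Mattarei,
\emph{Constituents of graded Lie algebras of maximal class and chains of thin Lie algebras},
Comm. Algebra \textbf{50} (2022), 726--739.

\end{thebibliography}

\end{document}
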